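\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\dk}{\partial_{k+1}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tC}{\widetilde C}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{The optimal Macaulay defect of separated cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hakavuori proved that $s$ homologically full $(k-1)$-spheres at pairwise
distance at least five in a simplicial polytope force
$g_k-\dk(g_{k+1})\ge s-\dk(s)$. We find the optimal form of this theorem.
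In any simplicial sphere, $s$ pairwise nonadjacent induced subcomplexes
with nonzero $(k-1)$st homology force a defect of at least $s-m$, provided
that no vertex fills more than $m\ge1$ of them. Polytopes attain this
bound for all values of the parameters. In particular, distance three
gives the bound $s-1$, while distance two gives nothing.
\end{abstract}
\maketitle

\section{Introduction}

The $g$-theorem \cite{BL,Stanley} characterizes the $g$-vectors of
simplicial $d$-polytopes by the conditions $g_0=1$, $g_k\ge0$ and
$g_k\ge\dk(g_{k+1})$. Here $\partial_i(a)$ is the least possible size of
the shadow of $a$ monomials of degree $i$, the shadow being the set of
their divisors of degree $i-1$. By Macaulay's theorem \cite{Macaulay},
the lexicographically smallest monomials attain this minimum. Explicitly,
if $a=\binom{a_i}{i}+\dots+\binom{a_j}{j}$ with $a_i>\dots>a_j\ge j\ge1$,
then
\[
 \partial_i(a)=\binom{a_i-1}{i-1}+\dots+\binom{a_j-1}{j-1},
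\]
and $\partial_i(0)=0$. The same inequalities hold for all simplicial
spheres \cite{PP,APP,KX}. The slack
\[
 \delta_k:=g_k-\dk(g_{k+1})
\]
is called the $k$th \emph{Macaulay defect}.

Kalai \cite{Kalai} conjectured that $g_k$ and $\delta_k$ both tend to
infinity along any sequence of simplicial polytopes converging to a $C^1$
convex body. Adiprasito--Nevo--Samper \cite{ANS} proved this for $g_k$.
Hakavuori \cite{Hak} proved it for $\delta_k$, by combining their
geometric construction with the theorem below.

For a set $W$ of vertices of a complex $\Delta$, write $\Delta_W$ for the
induced subcomplex and $\Nbd^r[W]$ for the set of vertices at graph
distance at most $r$ from $W$. We abbreviate $\Nbd^1$ to $\Nbd$. A
$(k-1)$-sphere $\gamma\subseteq\Delta$ is \emph{homologically full} if
its fundamental class is nonzero in
$\tH_{k-1}(\Delta_{V(\gamma)};\RR)$.

\begin{theorem}[{Hakavuori \cite[Theorem~2]{Hak}}]\label{thm:hak}
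Let $1\le k\le\lfloor d/2\rfloor-1$. If the boundary of a simplicial
$d$-polytope $P$ contains $s$ homologically full $(k-1)$-spheres at
pairwise distance at least five, then $\delta_k(P)\ge s-\dk(s)$.
\end{theorem}

The error term $\dk(s)$ has order $s^{k/(k+1)}$, and the bound is empty
for $s\le k+1$. We determine the correct error term and the correct
separation, and we remove the assumptions that $\Delta$ is polytopal and
that the cycles are spheres.

Throughout, $\Delta$ is an $\mathbb F_2$-homology $(d-1)$-sphere on the
vertex set $V$. For example, $\Delta$ may be any triangulation of
$S^{d-1}$. We fix $1\le k\le\lfloor d/2\rfloor-1$, and take homology with
coefficients in a field $\kk$ of characteristic $0$ or $2$. Call
$W\subseteq V$ \emph{essential} if $\tH_{k-1}(\Delta_W)\ne0$. A vertex
$v$ \emph{fills} an essential set $W$ if the map
\[
 \tH_{k-1}(\Delta_W)\longrightarrow\tH_{k-1}(\Delta_{W\cup\{v\}})
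\]
is zero. Two sets are \emph{nonadjacent} if their distance is at least
two.

\begin{theorem}\label{thm:main}
Let $W_1,\dots,W_s\subseteq V$ be pairwise nonadjacent essential sets,
and let $m\ge1$. If no vertex fills more than $m$ of them, then
\[
 \delta_k(\Delta)\ge s-m.
\]
In particular, $s$ essential sets at pairwise distance at least three
force $\delta_k(\Delta)\ge s-1$.
\end{theorem}

The last assertion follows because a vertex that fills $W$ has a neighbor
in $W$. It strictly improves Theorem~\ref{thm:hak} for every $s\ge2$.

The bound is best possible, even for the simplest essential sets. A
\emph{missing $k$-face} is a minimal nonface with $k+1$ vertices. It
induces the boundary of a $k$-simplex.

\begin{theorem}\label{thm:sharp}
Let $k\ge1$, $d\ge2k+2$ and $s\ge m\ge1$. There is a simplicial
$d$-polytope $P$ with $s$ pairwise nonadjacent missing $k$-faces such
that no vertex fills more than $m$ of them and $\delta_k(P)=s-m$. If
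$k\ge2$ and $m=1$, their pairwise distances can be made arbitrarily
large.
\end{theorem}

Taking $m=s$ shows that, for every $k$, distance two alone forces no
defect. For $k\ge2$, the least defect of a simplicial $d$-polytope with
$s$ homologically full $(k-1)$-spheres at pairwise distance at least $r$
is therefore exactly
\[
 0\quad\text{if } r\le2,\qquad\qquad s-1\quad\text{if } r\ge3.
\]

Theorem~\ref{thm:main} also yields a statement about arbitrary spheres.

\begin{corollary}\label{cor:local}
There is a vertex $v$ such that $V\setminus\Nbd^2[v]$ contains at most
$\delta_k(\Delta)$ pairwise nonadjacent essential sets. In particular, if
$\delta_k(\Delta)=0$, then every essential set meets $\Nbd^2[v]$.
\end{corollary}

This is a counterpart, at the upper boundary of the $g$-theorem, of the
results of Adiprasito \cite{Adi} and Adiprasito--Burens--Nevo \cite{ABN}
that bound the homology of induced subcomplexes in terms of $g_k$.

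Finally, homology classes that survive in a neighborhood can be counted
with multiplicity. No separation is needed, and there is no error term.

\begin{theorem}\label{thm:thick}
For every nonempty $W\subseteq V$,
\[
 \delta_k(\Delta)\ge\binom{d+1}{k}\operatorname{rank}
 \bigl(\tH_{k-1}(\Delta_W)\to\tH_{k-1}(\Delta_{\Nbd^2[W]})\bigr).
\]
\end{theorem}

We outline the proof of Theorem~\ref{thm:main}. Let $B$ be the face ring
of $\Delta$ modulo $d+1$ general linear forms, so that $\dim B_j=g_j$ for
$j\le d/2$. In Section~\ref{sec:defects} we show that a variable can be
discarded without destroying a lower bound for the defect, as long as it
annihilates enough elements of degree $k$. A vertex annihilates one
element for each $W_i$ that it does not fill. We may therefore discard
all vertices outside $\bigcup W_i$.

The remaining algebra is a sum of $s$ pieces that annihilate one another.
In Section~\ref{sec:koszul} we show that the homology of $\Delta_{W_i}$
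survives as a syzygy of the $i$th piece. This prevents the piece from
having maximal growth, so it has room for one more monomial of degree
$k+1$. These $s$ extra monomials remove the error term $\dk(s)$, as we
show in Section~\ref{sec:proof}. Section~\ref{sec:sharp} constructs the
extremal polytopes, and Section~\ref{sec:thick} proves
Theorem~\ref{thm:thick}.

\section{Defects and subalgebras}\label{sec:defects}

All algebras are standard graded, and $\kk$ is infinite from now on.
Extending the field does not affect the statements above. For an algebra
$C$, put $\delta_k(C):=\dim C_k-\dk(\dim C_{k+1})$. Macaulay's theorem
says that $\delta_k(C)\ge0$. We use two numerical facts.

\begin{lemma}\label{lem:num}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] If $0\le a<\dk(n)$, then $\partial_k(a)+\dk(n-a)\ge\dk(n)$.
\item[(ii)] If $s\ge1$ and $a_1,\dots,a_s\ge0$, then
\[
 \sum_{i=1}^s\dk(a_i+1)\ge\dk\Bigl(1+\sum_{i=1}^s a_i\Bigr)+s-1.
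\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem~1]{AFML}. Part (ii) is
\cite[Lemma~3(ii)]{Hak}. It follows by taking $s$ extremal sets of
monomials, all containing $z^{k+1}$, whose variables are disjoint apart
from $z$.
\end{proof}

The first part of the next lemma is an algebraic version of the case
distinction in the proof of \cite[Lemma~4]{Hak}.

\begin{lemma}\label{lem:peel}
Let $C$ be an algebra and let $y\in C_1$.
\begin{enumerate}
\item[(i)] We have
\[
 \delta_k(C)\ge
 \min\bigl\{\dim\{f\in C_k: yf=0\},\ \delta_k(C/yC)\bigr\}.
\]
\item[(ii)] If $C$ is generated by $y$ and a standard graded subalgebra
$C'$, then
\[
 \delta_k(C)\ge
 \min\bigl\{\dim\{f\in C'_k: yf=0\},\ \delta_k(C')\bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $n=\dim C_{k+1}$ and $a=\dim yC_k$. If $a\ge\dk(n)$, then
$\delta_k(C)\ge\dim C_k-a$, which is the first term of the minimum.
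Suppose that $a<\dk(n)$. Macaulay's theorem for $C/\operatorname{ann}(y)$
gives $\dim yC_{k-1}\ge\partial_k(a)$. By Lemma~\ref{lem:num}(i),
\[
 \delta_k(C)\ge\dim(C/yC)_k+\partial_k(a)-\dk(n)
 \ge\dim(C/yC)_k-\dk(n-a),
\]
and the right side is $\delta_k(C/yC)$.

For (ii), filter $C$ by the subspaces $F_i=C'+yC'+\dots+y^iC'$. The
associated graded algebra $G$ is standard graded and has the same Hilbert
function as $C$. It is generated by $F_0=C'$ and the class
$\bar y\in F_1/F_0$, and $G/\bar yG\cong C'$. If $f\in C'$ and $yf=0$,
then $\bar yf=0$. Now apply (i) to $G$ and $\bar y$.
\end{proof}

A syzygy in the $k$th row of the Betti table leaves room for an extra
monomial.

\begin{lemma}\label{lem:room}
Let $C$ be a graded quotient of a polynomial ring $S$. If
$\Tor^S_j(C,\kk)_{j+k}\ne0$ for some $j\ge1$, then
\[
 \dim C_k\ge\dk(\dim C_{k+1}+1).
\]
\end{lemma}

\begin{proof}
Let $L\subseteq S$ be the lex ideal such that $S/L$ and $C$ have the same
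Hilbert function. The graded Betti numbers of $S/L$ are at least those of
$C$, in every characteristic \cite{Bigatti,Hulett,Pardue}. Hence
$\Tor_j^S(S/L,\kk)_{j+k}\ne0$. By the Eliahou--Kervaire resolution
\cite{EK}, this forces $L$ to have a minimal generator $\mu$ of degree
$k+1$. Add $\mu$ to the standard monomials of degree $k+1$. The result is
a set of $\dim C_{k+1}+1$ monomials whose shadow consists of standard
monomials.
\end{proof}

\section{Koszul cycles and induced subcomplexes}\label{sec:koszul}

Let $R=\kk[\Delta]$ be the face ring, and let
$\Theta=(\theta_1,\dots,\theta_{d+1})$ be general linear forms. We use
the Lefschetz theorem for spheres in the following form.

\begin{theorem}[\cite{PP,APP,KX}]\label{thm:lef}
The sequence $\theta_1,\dots,\theta_d$ is regular on $R$. For
$1\le j\le d/2$, multiplication by $\theta_{d+1}$ on
$R/(\theta_1,\dots,\theta_d)$ is injective from degree $j-1$ to degree
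$j$.
\end{theorem}

The characteristic zero case follows from the characteristic two case,
since ranks of integer matrices can only drop modulo $2$. For polytopes
in characteristic zero, the theorem goes back to Stanley \cite{Stanley}.

Put $B=R/(\Theta)$. Then $\delta_k(\Delta)=\delta_k(B)$. For
$X\subseteq V$, define
\[
 B(X):=B/(x_v: v\notin X)=\kk[\Delta_X]/(\Theta),
\]
and let $B\langle X\rangle\subseteq B$ be the subalgebra generated by the
$x_v$ with $v\in X$.

For an $R$-module $M$, or a module over $\kk[x_v:v\in X]$, let $K(X;M)$
be the Koszul complex on the variables $x_v$, $v\in X$. We write $e_v$
for its exterior generators and $\dd$ for its differential. Recall from
the proof of Hochster's formula \cite{Hochster} that the part of $K(V;R)$
in squarefree multidegree $W$ is the augmented cochain complex of
$\Delta_W$. Under this identification, a $(k-1)$-cocycle $c$ on
$\Delta_W$ becomes the cycle
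\[
 \zeta_c=\sum_{\sigma\in\Delta_W,\ |\sigma|=k}
 \pm\,c(\sigma)\,x_\sigma\,e_{W\setminus\sigma}\ \in K(W;R),
\]
where $x_\sigma=\prod_{v\in\sigma}x_v$. This cycle bounds in $K(V;R)$ if
and only if $c$ is a coboundary.

The next lemma says that $\zeta_c$ can be detected in the neighborhood of
$W$. Its first step is the usual comparison of Betti numbers along a
Lefschetz element, as in \cite{MigNag,MNZ}.

\begin{lemma}\label{lem:detect}
Let $c$ be a $(k-1)$-cocycle on $\Delta_W$ that is not a coboundary. Then
the image of $\zeta_c$ in $K(W;B(\Nbd[W]))$ is not a boundary.
\end{lemma}

\begin{proof}
We first show that a cycle of $K(V;R)$ with coefficients in $R_k$ bounds
in $K(V;R)$ as soon as it bounds in $K(V;B)$. It suffices to treat one
form at a time. Let $M=R/(\theta_1,\dots,\theta_{i-1})$ and
$\theta=\theta_i$. Since $k+1\le d/2$, multiplication by $\theta$ is
injective on $M_k$. Suppose that a cycle $z\in K(V;M)$ with coefficients
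in $M_k$ bounds modulo $\theta$. Write $z=\dd b+\theta a$, where $a$ has
coefficients in $M_{k-1}$. Then $\theta\,\dd a=0$, so $\dd a=0$. Linear
forms annihilate the homology of $K(V;M)$, so $\theta a$ is a boundary,
and hence so is $z$.

Now let $J\subseteq R$ be the ideal generated by the $x_v$ with
$v\notin\Nbd[W]$. Suppose that $\zeta_c$ bounds in
$K(W;R/((\Theta)+J))$. Then there is a chain $\eta\in K(W;R)$ with
coefficients in $J_k$ such that $\zeta_c-\eta$ bounds in $K(W;B)$. We
have $x_wJ=0$ for all $w\in W$, so $\dd\eta=0$. By the first paragraph,
$\zeta_c-\eta$ bounds in $K(V;R)$. Every monomial of $J$ involves a
variable outside $W$, so the component of $\zeta_c-\eta$ in multidegree
$W$ is $\zeta_c$. Thus $\zeta_c$ bounds in $K(V;R)$, a contradiction.
\end{proof}

We will choose cocycles using the following observation.

\begin{lemma}\label{lem:star}
Let $v$ be a vertex of a simplicial complex $\Gamma$. Every reduced
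cohomology class of $\Gamma$ has a representative that vanishes on the
closed star of $v$.
\end{lemma}

\begin{proof}
The star is a cone, so any cocycle restricts to the coboundary of some
cochain there. Extend that cochain by zero and subtract its coboundary.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $s\ge1$. Put $W=\bigcup_iW_i$, and let
$\pi_i\colon B\to B(\Nbd[W_i])$ be the quotient map. Since the sets are
nonadjacent,
\begin{equation}\label{eq:orth}
 \pi_j(x_w)=0\qquad\text{for } w\in W_i \text{ and } j\ne i.
\end{equation}

We first discard the vertices outside $W$. Let $v\notin W$, and suppose
that $v$ does not fill $W_i$. Then some class in
$\tH^{k-1}(\Delta_{W_i\cup\{v\}})$ has nonzero restriction to
$\Delta_{W_i}$. By Lemma~\ref{lem:star}, this restriction is represented
by a cocycle $c$ supported on faces $\sigma$ with
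$\sigma\cup\{v\}\notin\Delta$. By Lemma~\ref{lem:detect}, some
coefficient of $\zeta_c$ has nonzero image under $\pi_i$. So there is a
face $\sigma_i\subseteq W_i$ with $k$ vertices such that
\[
 x_vx_{\sigma_i}=0\qquad\text{and}\qquad\pi_i(x_{\sigma_i})\ne0.
\]
There are at least $s-m$ such indices $i$, and by \eqref{eq:orth} the
corresponding $x_{\sigma_i}$ are linearly independent in $B$. Hence $x_v$
annihilates a subspace of $B\langle W\rangle_k$ of dimension at least
$s-m$. Applying Lemma~\ref{lem:peel}(ii) to the vertices outside $W$, one
at a time, gives
\begin{equation}\label{eq:reduce}
 \delta_k(B)\ge\min\{s-m,\ \delta_k(B\langle W\rangle)\}.
\end{equation}

It remains to prove that $\delta_k(B\langle W\rangle)\ge s-1$. Let $J^i$
be the kernel of $\pi_i$ on $B\langle W_i\rangle_k$. The kernel of
$\pi_i$ is annihilated by $x_w$ for all $w\in W_i$, so $J^i$ is an ideal
of $B\langle W_i\rangle$ concentrated in degree $k$. Put
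\[
 D^i=B\langle W_i\rangle/J^i,\qquad
 a_i=\dim D^i_{k+1}=\dim B\langle W_i\rangle_{k+1}.
\]
Variables from different sets $W_i$ have product zero, so in positive
degrees $B\langle W\rangle$ is the sum of the $B\langle W_i\rangle$. By
\eqref{eq:orth}, the map $(\pi_1,\dots,\pi_s)$ sends
$B\langle W\rangle_k$ onto a space isomorphic to $\bigoplus_iD^i_k$.
Therefore
\begin{equation}\label{eq:dims}
 \dim B\langle W\rangle_k\ge\sum_i\dim D^i_k,\qquad
 \dim B\langle W\rangle_{k+1}\le\sum_ia_i.
\end{equation}

Choose a $(k-1)$-cocycle $c$ on $\Delta_{W_i}$ that is not a coboundary.
The map $\pi_i$ induces a homomorphism $D^i\to B(\Nbd[W_i])$, so
Lemma~\ref{lem:detect} shows that $\zeta_c$ does not bound in
$K(W_i;D^i)$. In other words,
\[
 \Tor^{\kk[x_w:\,w\in W_i]}_{j}(D^i,\kk)_{j+k}\ne0
 \qquad\text{for } j=|W_i|-k.
\]
An essential set has at least $k+1$ vertices, so $j\ge1$.
Lemma~\ref{lem:room} gives $\dim D^i_k\ge\dk(a_i+1)$. Using
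\eqref{eq:dims}, Lemma~\ref{lem:num}(ii) and the monotonicity of $\dk$,
we obtain
\[
 \dim B\langle W\rangle_k\ge\sum_i\dk(a_i+1)
 \ge\dk\bigl(\dim B\langle W\rangle_{k+1}\bigr)+s-1.
\]
Together with \eqref{eq:reduce} and $m\ge1$, this proves the theorem.
\end{proof}

The only property of $\Theta$ used here is that each form is injective in
degree $k$ modulo the previous ones. So the same argument gives
$h_k-\dk(h_{k+1})\ge s-m$ for every Cohen--Macaulay complex, over any
field and for every $k\ge1$.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
We may assume that an essential set exists. For a vertex $u$, let $m(u)$
be the largest number of pairwise nonadjacent essential subsets of
$\Nbd[u]$. Choose $v$ with $m:=m(v)$ maximal.

Suppose that $u$ fills $W$. By the Mayer--Vietoris sequence,
$\tH_{k-1}(\Delta_W)$ is generated by cycles in the link of $u$, so
$W\cap\Nbd[u]$ is essential. Consequently, no vertex fills more than $m$
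members of any pairwise nonadjacent family. Moreover $m\ge1$: an
inclusion-maximal essential set is not $V$, and every vertex outside it
fills it.

Now take $t$ pairwise nonadjacent essential sets outside $\Nbd^2[v]$, and
add $m$ such sets inside $\Nbd[v]$. All $t+m$ sets are pairwise
nonadjacent, so Theorem~\ref{thm:main} gives $\delta_k(\Delta)\ge t$.
\end{proof}

\section{Extremal polytopes}\label{sec:sharp}

The main task in proving Theorem~\ref{thm:sharp} is to make the defect
vanish while keeping prescribed missing faces. We do so by adding many
vertices that lie in no missing face of dimension at most $k$.

\begin{lemma}\label{lem:many}
For every algebra $C$, we have $\delta_k(C[z_1,\dots,z_M])=0$ for all
sufficiently large $M$.
\end{lemma}

\begin{proof}
Write $C=S/I$, and let $L$ be the lex ideal with the same Hilbert
function as $I\,S[z_1,\dots,z_M]$. Ananyan and Hochster \cite{AH} proved
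that the set of minimal generators of $L$ of degree at most $k+1$ is
independent of $M$ for large $M$. So for large $M$, none of these
generators involves $z_M$. Every standard monomial of degree $k$ then
remains standard when multiplied by $z_M$. Thus the standard monomials of
degree $k$ are exactly the shadow of those of degree $k+1$. The latter
are the lexicographically smallest monomials, so the defect is zero.
\end{proof}

Let $Q$ be a simplicial $d$-polytope with $d\ge2k+2$. Given an ordered
face $(f_1,\dots,f_{2k})$, write $F_j=\{f_1,\dots,f_{2j}\}$. We call the
face \emph{universal} if, for $1\le j\le k$,
\begin{equation}\label{eq:univ}
 \sigma\in\partial Q,\quad|\sigma\setminus F_j|\le k+1-j
 \quad\Longrightarrow\quad\sigma\cup F_j\in\partial Q.
\end{equation}
The following construction is a variant of Shemer's sewing \cite{Shemer},
in which all new vertices are added at once.

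\begin{lemma}\label{lem:sew}
Suppose that $Q$ has a universal face. For every $N$, there is a
simplicial $d$-polytope $P$ with vertex set $V(Q)\sqcup Z$, where
$|Z|=N$, such that
\begin{enumerate}
\item[(i)] a set of at most $k+1$ vertices is a face of $P$ if and only
if its intersection with $V(Q)$ is a face of $Q$;
\item[(ii)] every facet of $Q$ that avoids $f_1$ is a facet of $P$.
\end{enumerate}
If $N$ is sufficiently large, then $\delta_k(P)=0$.
\end{lemma}

\begin{proof}
Extend the universal face to a facet $\{f_1,\dots,f_d\}$, and define
$F_j$ as above for $0\le j\le k+1$. Then \eqref{eq:univ} holds trivially
for $j=0$ and $j=k+1$ as well. Place $Q$ in $\RR^d\times\{1\}$ and let
$f_{d+1}$ be an interior point of $Q$, so that $f_1,\dots,f_{d+1}$ is a
basis of $\RR^{d+1}$.

Let $\eps>0$ be small. To a polynomial $p$ of degree at most $d$ we
associate the linear functional $\varphi_p$ with
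$\varphi_p(f_i)=\eps^{-i}p(i)$ for $1\le i\le d+1$. Let $Z$ consist of
the vectors
\[
 z_t=\sum_{i=1}^{d+1}\eps^i
 \Bigl(\prod_{l\ne i}\frac{t-l}{i-l}\Bigr)f_i,
 \qquad t=-1,\dots,-N,
\]
where $l$ ranges over $\{1,\dots,d+1\}$. Lagrange interpolation gives
$\varphi_p(z_t)=p(t)$. As $\eps\to0$, the vector $\eps^{-1}z_t$ tends to
a positive multiple of $f_1$.

Let $\sigma\in\partial Q$ and $\tau\subseteq Z$ satisfy
$|\sigma|+|\tau|\le k+1$. We claim that, for small $\eps$, some
functional vanishes on $\sigma\cup\tau$ and is positive on the rest of
$V(Q)\cup Z$.

Let $j\le k+1$ be the largest integer with
$j\le|\tau|+|\sigma\cap F_j|$. Maximality and the bound on
$|\sigma|+|\tau|$ imply that $j=|\tau|+|\sigma\cap F_j|$ and
$f_{2j+1}\notin\sigma$. By \eqref{eq:univ}, the set $\sigma\cup F_j$ is a
face of $Q$. Choose a functional $\varphi$ that vanishes on this face and
is positive on the other vertices of $Q$. In particular,
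$\varphi(f_{2j+1})>0$. Put
\[
 q(t)=\prod_{z_a\in\tau}(t-a)^2\prod_{f_a\in\sigma\cap F_j}(t-a)^2,
\]
a polynomial of degree $2j$. For a functional $\psi$ that vanishes on
$F_j$, let $h_\psi$ be the polynomial of degree at most $d-2j$ determined
by
\[
 q(i)\,h_\psi(i)=\eps^i\psi(f_i)\qquad(2j<i\le d+1),
\]
and set $\Pi_\eps\psi=\varphi_{qh_\psi}$. Then $\Pi_\eps\psi$ agrees with
$\psi$ on $f_i$ for $i>2j$, and it is $O(\eps)$ on $F_j$. So the linear
map $\Pi_\eps$ tends to the inclusion as $\eps\to0$.

The vectors in $\sigma\cup F_j$ are linearly independent, so evaluation
on $\sigma\setminus F_j$ is surjective on the functionals that vanish on
$F_j$. Hence we can choose such functionals $\psi_\eps\to\varphi$ for
which $\Pi_\eps\psi_\eps$ vanishes on $\sigma\setminus F_j$. For small
$\eps$, the functional $\Pi_\eps\psi_\eps$ is positive on the vertices of
$Q$ outside $\sigma\cup F_j$. Moreover,
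\[
 \eps^{-2j-1}h_{\psi_\eps}(t)\longrightarrow
 \frac{\varphi(f_{2j+1})}{q(2j+1)}
 \prod_{i=2j+2}^{d+1}\frac{i-t}{i-2j-1},
\]
and the limit is positive for $t\le2j$. On $Z\cup F_j$, the functional
$\Pi_\eps\psi_\eps$ therefore vanishes at the points of
$\tau\cup(\sigma\cap F_j)$ and is positive at the others. This proves the
claim.

Fix $\eps$ small enough for all pairs $(\sigma,\tau)$, and rescale the
$z_t$ to lie in $\RR^d\times\{1\}$. The claim applies to every subset of
$\sigma\cup\tau$, so $\sigma\cup\tau$ is linearly independent and spans a
face containing none of the other points. The same holds for each facet
of $Q$ that avoids $f_1$, since the points $z_t$ are close to $f_1$. Such
faces persist under small perturbations. Perturb all points into general
position, and let $P$ be their convex hull. The old vertices still span a
polytope combinatorially equivalent to $Q$, so every face of $P$
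contained in $V(Q)$ is a face of $Q$. This proves (i) and (ii).

By (i), the face ring of $\partial P$ agrees in degrees at most $k+1$
with a polynomial ring in $N$ variables over $\RR[\partial Q]$. The
numbers $g_0(P),\dots,g_{k+1}(P)$ are the first coefficients of
$(1-t)^{d+1}$ times the Hilbert series. For $N\ge d+1$, they are thus the
first values of the Hilbert function of a polynomial ring in $N-d-1$
variables over $\RR[\partial Q]$. Lemma~\ref{lem:many} completes the
proof.
\end{proof}

We also use connected sums. Two simplicial $d$-polytopes can be glued
along any bijection between two facets, after a projective
transformation, to give a simplicial $d$-polytope \cite{Ziegler}. The
numbers $g_j$ with $2\le j\le d/2$ are additive under this operation.
Stacking, which is the connected sum with a simplex, increases $g_1$ by
one and preserves the other $g_j$.

Suppose that both summands have universal faces, and that we glue along
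facets containing them so that the two ordered faces are identified. The
resulting face is again universal. Indeed, the set $\sigma\cup F_j$ in
\eqref{eq:univ} has at most $2k+1<d$ vertices, so it is not the deleted
facet.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose first that $k\ge2$. For large $n$, the missing faces of the
cyclic polytope $C(n,2k)$ are the $(k+1)$-subsets of $\mathbb Z/n$
without two consecutive elements, by Gale's evenness condition. Replace
the vertex $1$, in every missing face that contains it, by a set
$U=\{u_1,u_2,u_3,\dots\}$ of $d-2k+1\ge3$ vertices. This is an iterated
one-point suspension, so it gives the boundary of a simplicial
$d$-polytope $T$; see \cite{JL}.

We check that $(u_1,u_2,u_3,2,3,\dots,2k-2)$ is a universal face of $T$.
For a vertex set $A$, let $\bar A\subseteq\mathbb Z/n$ be $A\setminus U$,
together with $1$ if $u_3\in A$. If $A$ contains a missing face of $T$,
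then $\bar A$ contains a missing face of $C(n,2k)$. For
$A=\sigma\cup F_j$ as in \eqref{eq:univ}, the set $\bar A$ consists of
$\{1,\dots,2j-2\}$ and at most $k+1-j$ further elements. It contains at
most $(j-1)+(k+1-j)=k$ pairwise nonconsecutive elements, so $A$ is a
face.

Choose two facets of $T$ that contain the universal face. Since $n$ is
large, $T$ has a missing $k$-face disjoint from both. Glue $m$ copies of
$T$ in a chain along these facets, identifying their universal faces. The
result has a universal face and $m$ pairwise nonadjacent missing
$k$-faces. Lemma~\ref{lem:sew} gives a polytope $P_0$ that retains these
nonadjacent missing faces and has $\delta_k(P_0)=0$.

The polytope whose boundary is the join of the boundaries of a
$k$-simplex and a $(d-k)$-simplex has a missing $k$-face, and it has
$g_k=1$ and $g_{k+1}=0$. Attach $s-m$ copies of it to $P_0$ by connected
sums, each at the end of its own long chain of stackings. In each chain
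we always use the facet formed by the $d$ most recent vertices. The new
missing faces can then be made arbitrarily far from each other and from
the original ones, so no vertex fills more than $m$ of the $s$ missing
faces. We have increased $g_k$ by $s-m$ and left $g_{k+1}$ unchanged.
Hence the defect is $s-m$.

Now let $k=1$. The edge $(1,2)$ of $C(n,d)$ is universal, by Gale's
evenness condition. Glue $2s$ copies of $C(n,d)$ in a chain along facets
containing this edge, identifying the copies of the edge. For large $n$,
the $i$th copy has a facet $G_i$ disjoint from its gluing facets. By
Lemma~\ref{lem:sew}, there is a polytope $P_0$ with $\delta_1(P_0)=0$ in
which $G_1,\dots,G_{2s}$ are pairwise nonadjacent facets.

For $i\le s+m$, choose a vertex $v_i\in G_i$. For $i>s+m$, stack a new
vertex $v_i$ on $G_i$. The $v_i$ are pairwise nonadjacent, so the sets
$W_i=\{v_i,v_{s+i}\}$, $1\le i\le s$, are pairwise nonadjacent missing
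edges. For $i>m$, the two vertices of $W_i$ have no common neighbor, so
no vertex fills $W_i$. The $s-m$ stackings increase $g_1$ by $s-m$ and
preserve $g_2$, so the defect is $s-m$.
\end{proof}

\section{Cycles that survive in a neighborhood}\label{sec:thick}

We end by applying Lemma~\ref{lem:peel} to prove
Theorem~\ref{thm:thick}. The comparison of cochains with stresses used
here goes back to Tay--Whiteley \cite{TW}. The socle elements it produces
are local versions of those that Novik--Swartz \cite{NS} found for
manifolds, and the carrier argument is a form of the partition complex
method \cite{AY}.

Let $E$ be the span of $\theta_1,\dots,\theta_{d+1}$ in the polynomial
ring, and put $\Lambda=\bigwedge^kE$. Let $\iota_v$ be contraction by the
functional on $E$ that takes the coefficient of $x_v$. For a subcomplex
$\Gamma\subseteq\Delta$, the degree-$k$ part of the Koszul complex of
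$\Theta$ on $\kk[\Gamma]$ has terms
\[
 L^j(\Gamma)=\textstyle\bigwedge^{k-j}E\otimes\kk[\Gamma]_j,
 \qquad0\le j\le k,
\]
and differential $\sum_v\iota_v\otimes x_v$. Its last cokernel is
$(\kk[\Gamma]/(\Theta))_k$. Order the vertices, and define
$\Psi\colon\tC^{j-1}(\Gamma;\Lambda)\to L^j(\Gamma)$ by
\[
 \Psi(c)=\sum_{\sigma=\{v_1<\dots<v_j\}\in\Gamma}
 \iota_{v_1}\cdots\iota_{v_j}c(\sigma)\otimes x_\sigma.
\]
The contractions anticommute and square to zero, so $\Psi$ is a map of
complexes. It commutes with restriction to subcomplexes, and it is the
identity for $j=0$.

\begin{lemma}\label{lem:carrier}
Let $X=\Nbd[W]$, and let $c$ be a $(k-1)$-cocycle on $\Delta_X$ with
coefficients in $\Lambda$. If $\Psi(c)=0$ in $B(X)$, then the restriction
of $c$ to $\Delta_W$ is a coboundary.
\end{lemma}

\begin{proof}
Let $L_\bullet(\Gamma)$ be the complex dual to $L^\bullet(\Gamma)$. For a
nonempty face $\sigma$, the forms $\theta_1,\dots,\theta_d$ are regular
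on the face ring of the closed star $\st\sigma$. Hence
$L_\bullet(\st\sigma)$ is exact in degrees $j\le k-2$. If $\sigma$ is a
vertex $w$, it is also exact in degree $k-1$. To see this, use $\theta_1$
to eliminate $x_w$, and apply Theorem~\ref{thm:lef} to the link of $w$.

Let $\Sigma$ be the barycentric subdivision of the $(k-1)$-skeleton of
$\Delta_W$. To a simplex
$\alpha=(\sigma_1\subsetneq\dots\subsetneq\sigma_j)$ of $\Sigma$, assign
the cone $\Gamma_\alpha=\st\sigma_1\subseteq\Delta_X$. This assignment
preserves inclusions, and $\sigma_1$ is a vertex when $j=k$. By the
exactness just noted, we can construct, by induction on $j\le k$, a chain
map
\[
 \Phi\colon\tC_{j-1}(\Sigma;\Lambda^*)\longrightarrow L_j(\Delta_X)
\]
that is the identity for $j=0$ and sends $\alpha\otimes\Lambda^*$ into
$L_j(\Gamma_\alpha)$.

The composite $\Psi^*\Phi$ is carried by the cones $\Gamma_\alpha$. So is
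the chain map induced by the simplicial map $\Sigma\to\Delta_W$,
$\sigma\mapsto\min\sigma$. They agree for $j=0$, so the acyclic carrier
theorem shows that they are chain homotopic.

Represent a class in $\tH_{k-1}(\Delta_W;\Lambda^*)$ by a cycle $z$ of
$\Sigma$. Then $\Phi(z)$ is a cycle in $L_k(\Delta_X)$, that is, a linear
functional on $B(X)_k$. By the homotopy, its value on $\Psi(c)$ is the
pairing of $c$ with the given class. If $\Psi(c)=0$, all these pairings
vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Put $X=\Nbd[W]$, and let $b$ be the rank in the statement. Let
$H\subseteq B(X)_k$ consist of the classes $\Psi(c|_{\Delta_X})$, where
$c$ ranges over the $(k-1)$-cocycles on $\Delta_{\Nbd^2[W]}$ with
coefficients in $\Lambda$. Lemma~\ref{lem:carrier} gives
$\dim H\ge\binom{d+1}{k}b$.

Fix a vertex $u$. Every element of $H$ is represented by a combination of
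monomials $x_\sigma$ with $\sigma\subseteq X$ and
$\sigma\cup\{u\}\notin\Delta$. For $u\notin\Nbd^2[W]$ this is automatic.
For $u\in\Nbd^2[W]$ it follows from Lemma~\ref{lem:star}, because $\Psi$
sends coboundaries to zero in $B(X)$.

Consequently, whenever $Y\supseteq X\cup\{u\}$, the kernel of $x_u$ on
$B(Y)_k$ has dimension at least $\dim H$. Removing the vertices outside
$X$ one at a time with Lemma~\ref{lem:peel}(i), we get
\[
 \delta_k(B)\ge\min\{\dim H,\ \delta_k(B(X))\}.
\]
Taking $u\in X$ shows that $H$ lies in the socle of $B(X)$. Macaulay's
theorem for $B(X)/H$ now gives $\delta_k(B(X))\ge\dim H$.
\end{proof}

Theorem~\ref{thm:main} counts each essential set once, while
Theorem~\ref{thm:thick} counts only the classes that survive in a
neighborhood. We do not know whether sets $W_i$ at pairwise distance at
least three always force $\delta_k\ge\sum_i\beta_i-\max_i\beta_i$, where
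$\beta_i=\dim\tH_{k-1}(\Delta_{W_i})$.

\end{document}
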